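\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[headings]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\mathbf{w}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ind}{\operatorname{Ind}}
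\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Counting self-dual cusp forms]{Counting self-dual cusp forms on $\GL_{2n}$
with prescribed ramified supercuspidal components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact number of self-dual cuspidal automorphic representations of $\GL_{2n}$
over $\Q$, of given regular weight and conductor, whose components at the primes dividing
an odd squarefree $T>1$ are prescribed supercuspidals of odd conductor exponent.
Unless $T$ is a prime $\le 2n+1$, the answer is a main term plus one further term,
which involves a root number and a generalized class number of Cohen.
The case $n=1$ contains a theorem of Knightly and Martin.
We also treat totally real fields and other local conditions.
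\end{abstract}

\maketitle

\section{Introduction}

The trace formula gives the dimension of $S_k^\new(N)$ in closed form. With more work, it also
counts the newforms that satisfy conditions on their local components. Martin \cite{M23,M25}
treated conditions on root numbers, and Knightly \cite{K} prescribed supercuspidals of conductor
$p^2$ or $p^3$. Knightly and Martin \cite[Theorem 1.1]{KM} then allowed supercuspidals of larger
odd conductor exponent. Their count has a main term and at most one other term, whose sign is
governed by root numbers. They avoid computing the relevant orbital integral: Galois conjugation
shows that it takes few values, and the trace of an Atkin--Lehner operator determines these.

Newforms with trivial character are the case $n=1$ of self-dual cusp forms of symplectic type on
$\GL_{2n}$, which are counted by the trace formula for $\SO_{2n+1}$. In general this formula
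involves many conjugacy classes of finite order, with unknown orbital integrals.
Theorem \ref{main} below shows that an exact two-term formula nevertheless holds for every $n$.

The proof rests on two local results. The first expresses the orbital integral of any test
function at the negative of a reflection in terms of standard $\gamma$-factors at $s=1$.
The second says that supercuspidals of odd conductor exponent remove the other classes.
It follows from the formal degree by modular character theory, so we need no explicit
inducing data, and $p$ may divide $n$.

\subsection{Main result}

Fix $n\ge1$. A \emph{weight} is a sequence $\w=(w_1>\dots>w_n)$ of positive odd integers.
It determines the representation of $\GL_{2n}(\R)$ with Langlands parameter
$\bigoplus_i\Ind_{\C^\times}^{W_\R}(z/|z|)^{w_i}$, whose root number is
$\e_\w=\prod_i(-1)^{(w_i+1)/2}$. Put
\[P(\w)=\prod_{i<j}\frac{w_i^2-w_j^2}{(2j-1)^2-(2i-1)^2}.\]
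A representation of $\GL_{2n}$ over a local field is \emph{symplectic} if its parameter is.

Let $T>1$ be odd and squarefree, let $M\ge1$ be prime to $T$, and let
\[N=M\prod_{p|T}p^{a_p}\qquad(a_p\text{ odd}).\]
For $p\mid T$, let $\pi_p$ be a symplectic supercuspidal representation of $\GL_{2n}(\Q_p)$ of
conductor $p^{a_p}$. Write $\e_p$ for its root number and $p^{b_p}$ for the conductor of the
symmetric square of its parameter. The parameter is induced from exactly one quadratic extension
$E_p/\Q_p$, and this is ramified (Proposition \ref{two}). Set $\pi_T=(\pi_p)_{p|T}$,
$\e_{\pi_T}=\prod_{p|T}\e_p$ and, as in \cite{KM},
\[\Delta(\pi_T)=\begin{cases}1&\text{if $E_p=\Q_p(\sqrt{-T})$ for every $p\mid T$,}\\
0&\text{otherwise.}\end{cases}\]
Let $\cA_\w(N;\pi_T)$ be the set of self-dual cuspidal automorphic representations of
$\GL_{2n}(\A_\Q)$ of weight $\w$ and conductor $N$ with component $\pi_p$ at each $p\mid T$.

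Let $d=(-1)^nT$, and let $\chi_d$ be the primitive character of $\Q(\sqrt d)$. Cohen's
generalized class number \cite{Co} is
\[H(n,4T)=L(1-n,\chi_d)\cdot\begin{cases}1&\text{if }d\equiv3\bmod4,\\
1-\chi_d(2)2^{n-1}+2^{2n-1}&\text{if }d\equiv1\bmod 4.\end{cases}\]
Define the positive numbers
\begin{align*}
\I&=2^{1-n}P(\w)\prod_{i=1}^n\frac{w_i\,|\zeta(1-2i)|}{2i-1}\,
 \prod_{p|T}\Bigl(\frac{p^{b_p/2}}2\prod_{i=1}^n(1-p^{-2i})\Bigr),\\
\E&=2^{-n}P(\w)\,|H(n,4T)|\prod_{i=1}^{n-1}|\zeta(1-2i)|\,
 \prod_{p|T}\Bigl(p^{\frac{b_p-a_p+1}2-n}\prod_{i=1}^{n-1}(1-p^{-2i})\Bigr).
\end{align*}
Finally, for a prime $\ell\nmid T$, let $X_a$ be the set of tempered symplectic representations
of $\GL_{2n}(\Q_\ell)$ of conductor $\ell^a$. It carries the Plancherel measure $\mu$ of
$\SO_{2n+1}(\Q_\ell)$ (see \S\ref{packets}). Put
\begin{equation}\label{Gamma}
\Gamma_c(\pi)=\frac12\sum_{\chi^2=1}\chi(c)\,\gamma(1,\pi\otimes\chi),
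\end{equation}
where $\chi$ runs over characters of $\Q_\ell^\times$, and define multiplicative functions by
\begin{equation}\label{psikappa}
\psi_n(\ell^a)=\mu(X_a),\qquad
\kappa_{n,T}(\ell^a)=\int_{X_a}\Gamma_T\,d\mu\Big/\int_{X_0}\Gamma_T\,d\mu.
\end{equation}

\begin{theorem}\label{main}
Suppose $T$ is not a prime $\le2n+1$. Then for all $\w$, $M$ and $\pi_T$ as above,
\begin{equation}\label{maineq}
|\cA_\w(N;\pi_T)|=\psi_n(M)\,\I+\Delta(\pi_T)\,\e_\w\e_{\pi_T}\,\kappa_{n,T}(M)\,\E.
\end{equation}
If $n\le2$ or $a\le1$, then $\psi_n(\ell^a)$ and $\kappa_{n,T}(\ell^a)$ are the coefficients of
$x^a$ in
\begin{equation}\label{series}
\frac{(1-x)(1-x^2)^n}{1-\ell^nx}\quad\text{and}\quad
(1-x)^2(1-x^2)^{n-1}\Bigl(1+(1+\ell^{-n})\sum_{m\ge1}\frac{S_m}{S_0}x^m\Bigr)
\end{equation}
respectively, where
$S_m=\sum_{j\ge0}\ell^{-jn}\,\#\{z\in\Z/\ell^{m+j}\Z: z^2=d\}$.
For odd $\ell$ the second series is $(1+\chi_d(\ell)x)(1-x)(1-x^2)^{n-1}$.
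\end{theorem}

\begin{remark}\label{rem}
(a) Let $n=1$, $w_1=k-1$ and $a_p=2r_p+1$. Then $b_p=a_p+1$, and \eqref{maineq} reads
\[\dim S_k^\new(N;\pi_T)=\frac{k-1}{12}\psi_1(M)\prod_{p|T}\frac{p^2-1}2p^{r_p-1}
+\Delta(\pi_T)(-1)^{k/2}\e_{\pi_T}\kappa_{1,T}(M)\frac{H(1,4T)}2\]
for odd $T\ge5$. This is \cite[Theorem 1.1]{KM} without the hypotheses $k\ge4$ and $r_3=1$.
The second term is explicit for all $T$ and $M$, whereas there it is evaluated for $M=1$ or $T$
prime. See the appendix for a correction to two constants in \cite{KM}.

(b) For no $n$ can the hypothesis on $T$ be dropped. Let $T=p\le2n+1$ be an odd regular prime,
$M=1$ and $\w=(2n-1,\dots,3,1)$. Let $\pi_p$ be the lift of a simple supercuspidal of
$\SO_{2n+1}(\Q_p)$, which is supercuspidal with $a_p=2n+1$ \cite{Oi}. The factor of $\I$ at $p$
is the formal degree (Lemma \ref{fd}), here $\frac12\prod_i(p^{2i}-1)$. By the theorems of von
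Staudt and Kummer, $\I$ is not $p$-integral. But adding \eqref{maineq} for $\pi_p$ and for its
unramified quadratic twist would give $2\I\in\Z$.

(c) If $n$ is prime to $pa_p$, then $b_p=n(a_p+1)$. Indeed, the parameter is then induced from a
character of level $a_p-2n$ of a totally ramified extension of degree $2n$. The $2n$ conjugates
of this character are distinct on the last ramification group that acts nontrivially. So the
symmetric square has Swan conductor $n(a_p-2n)$, and it has no inertia invariants by the proof of
Lemma \ref{fd}.

(d) Theorem \ref{general} is more general. It allows any totally real field, prescribed
components above $2$, and arbitrary symplectic square-integrable components at further places.

(e) Formula \eqref{maineq} holds for every $M$. We expect \eqref{series} to evaluate the local
constants \eqref{psikappa} for $n\ge3$ and $a\ge2$ as well, but we do not prove this.
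\end{remark}

The two local results are proved in \S\ref{refl} and \S\ref{odd}, and they are inserted into the
trace formula in \S\ref{global}. We use Arthur's classification \cite{A13} for split
$\SO_{2n+1}$. The results that were assumed in that book are supplied by the preprints
\cite{AGIKMS,HD}.

\subsection{Relation to root number bias}

Let $M=1$. Then $\e_\w\e_{\pi_T}$ is the root number of every member of $\cA_\w(N;\pi_T)$.
The unramified quadratic twist of $\pi_p$ changes $\e_p$ and preserves $E_p$, $a_p$ and $b_p$.
So if we prescribe the $\pi_p$ only up to these twists, the forms with root number $+1$ outnumber
the others by exactly $2^{\omega(T)}\Delta(\pi_T)\E$, where $\omega(T)$ is the number of primes
dividing $T$. Thus for these families the bias found for $\GL_2$ in \cite{M23} persists in every
rank. The proof gives a reason: the ratio of the two terms is a nonnegative multiple of
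$\prod_{v|T\infty}\gamma(1,\pi_v)$. For $n\ge2$ the second term never cancels the first.

\begin{corollary}\label{exist}
If $n\ge2$ and $M=1$ in Theorem \ref{main}, then $\cA_\w(N;\pi_T)$ is nonempty for every $\w$
and every $\pi_T$.
\end{corollary}

\subsection{Relation to Siegel modular forms}

Let $n=2$ and $\w=(2k+j-3,j+1)$, with $k\ge3$ and $j\ge0$ even. Then $\cA_\w(N;\pi_T)$
parametrizes the paramodular newforms of weight $\det^k\otimes\Sym^j$ and level $N$ with the
given local parameters (see \cite{RS,Sch}). Theorem \ref{main} counts them explicitly for all
$M$. With Remark \ref{rem}(c), the simplest case is the following.

\begin{corollary}
Let $p\ge7$, and let $\pi_p$ be a symplectic supercuspidal of $\GL_4(\Q_p)$ of conductor $p^5$.
Then
\[|\cA_\w(p^5;\pi_p)|=\frac{(w_1^2-w_2^2)(p^2-1)}{384}
\Bigl(\frac{w_1w_2(p^4-1)}{360}+\Delta(\pi_p)\e_\w\e_p|H(2,4p)|\Bigr).\]
\end{corollary}

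\begin{example}
We have $H(2,28)=-8$. So among paramodular newforms of weight $3$ and level $7^5$, such a
$\pi_7$ occurs $20$ times if $E_7=\Q_7(\sqrt7)$. If $E_7=\Q_7(\sqrt{-7})$, it occurs $28$ or $12$
times according as the global root number is $+1$ or $-1$.
\end{example}

\subsection{Other related work}

In higher rank, asymptotic counts with prescribed supercuspidals are given in \cite{KST}.
Dalal and Gerbelli-Gauthier \cite{DG} study the equidistribution of root numbers on $\GL_{2n}$
as the weight grows. Exact counts in conductor $1$ and small rank are computed in \cite{CR,Ta}.
The closest exact result for general groups that we know is that of Gross \cite{G11}, who
prescribes Steinberg and simple supercuspidal components on simply connected groups. We use the
trace formula in the same way. For Hilbert newforms of cubic level, the root number bias is
computed in \cite{LPW}.

The view of a $\gamma$-factor as an invariant distribution is taken from Braverman and Kazhdan
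\cite{BK}; see \cite{JLZ} for the doubling method on symplectic groups. Shahidi \cite{Sh} related
residues of intertwining operators to singular orbital integrals, and this idea is applied to
formal degrees in \cite{HII}. Our \S\ref{refl} combines these two ideas.

\section{Orbital integrals of reflections}\label{refl}

In this section and the next, $F$ is a finite extension of $\Q_p$, with $p=2$ allowed. Its ring
of integers $\oo$ has measure $1$, its residue field has $q$ elements, $\varpi$ is a uniformizer,
and $\zeta_F(s)=(1-q^{-s})^{-1}$. Let
\[V=F^n\oplus F^n\oplus F,\qquad Q(x,y,z)=x\cdot y+(-1)^nz^2,\]
and $B(u,u')=Q(u+u')-Q(u)-Q(u')$. Let $G=\SO(V)$, let $K$ be the stabilizer of $\oo^{2n+1}$, and
take $\meas(K)=1$. We write $\Phi(g,f)$ for the orbital integral of $f$ over
$G_g^\circ\backslash G$, where $G_g$ is the centralizer of $g$.

\subsection{Local packets}\label{packets}

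Let $\X$ be the set of irreducible tempered symplectic representations of $\GL_{2n}(F)$. If
$\pi\in\X$ has conductor exponent $a$ and root number $\e_\pi$, then
\[\gamma(s,\pi)=\e_\pi q^{a(1/2-s)}L(1-s,\pi)/L(s,\pi).\]
The set $\X$ is the disjoint union of its \emph{components}. These are the families
\begin{equation}\label{comp}
\tau_1\times\dots\times\tau_k\times\pi_0\times\tau_k^\vee\times\dots\times\tau_1^\vee,
\end{equation}
in which each $\tau_j$ runs over the unitary unramified twists of a square-integrable
representation, and the parameter of $\pi_0$ is a sum of distinct irreducible symplectic
representations.

We use the following properties of the local Langlands correspondence
(\cite[Theorem 1.5.1]{A13} and \cite{JS}; see also \cite[Appendix B]{AG}).
\begin{itemize}
\item The tempered dual of $G$ is partitioned into finite packets $\Sigma_\pi$ for $\pi\in\X$,
compatibly with parabolic induction. If $\chi^2=1$, then
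$\Sigma_{\pi\otimes\chi}=\Sigma_\pi\otimes(\chi\circ\sn)$, where $\sn$ is the spinor norm.
\item Each $\Sigma_\pi$ has exactly one generic member $\sigma_\pi$. If $\pi$ is supercuspidal,
then $\Sigma_\pi=\{\sigma_\pi\}$ and $\sigma_\pi$ is supercuspidal.
\item For $\sigma\in\Sigma_\pi$, the doubling $\gamma$-factor $\gamma(s,\sigma)$ of \cite{LR} is
$\gamma(s,\pi)$. For a unitary unramified character $\tau$, Harish-Chandra's $\mu$-function of
$\tau\otimes\sigma$ is a constant times $|\gamma(0,\pi\otimes\tau)\gamma(0,\tau^2)|^2$.
\end{itemize}
Let $\mu$ be the Plancherel measure, so that $h(1)=\int\tr\sigma(h)\,d\mu(\sigma)$ for $h$ in the
Harish-Chandra Schwartz space of $G$ \cite{W}. We also write $\mu$ for the measure on $\X$
obtained by identifying $\pi$ with $\sigma_\pi$. For $\sigma\in\Sigma_\pi$ and $c\in F^\times$,
define $\Gamma_c(\sigma)=\Gamma_c(\pi)$ by \eqref{Gamma}. This is finite almost everywhere.

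\subsection{An inversion formula}

For $Q(u)\ne0$, let $r_u(u')=u'-B(u',u)Q(u)^{-1}u$ be the reflection in $u$, and put
$\iota_u=-r_u\in G$. Our choice of $Q$ gives $\sn(\iota_u)=Q(u)$. By Witt's theorem, $G$ acts
transitively on each quadric $Q=c\ne0$, and the conjugacy classes of the $\iota_u$ correspond to
the classes $c\in F^\times/F^{\times2}$. For primitive $u=(x,y,z)\in\oo^{2n+1}$,
\begin{equation}\label{inK}
\iota_u\in K\iff Q(u)\in\oo^\times.
\end{equation}
Indeed, either $(x,y)$ is primitive and $B(\oo^{2n+1},u)=\oo$, or else both sides hold.

We normalize the orbital integral at $\iota_u$ by the Gelfand--Leray measure on the quadric:
\begin{equation}\label{Jc}
J_c(f)=|c|^{1/2-n}\int_{Q(u)=c}f(\iota_u)\,\frac{du}{dQ}.
\end{equation}
This depends only on the square class of $c$.

\begin{theorem}\label{inv}
For all $f\in C_c^\infty(G)$ and $c\in F^\times$,
\[J_c(f)=\int\Gamma_c(\sigma)\tr\sigma(f)\,d\mu(\sigma),\]
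and the integral converges absolutely.
\end{theorem}

\begin{proof}
A function on $V$ that is homogeneous of degree $-(2n+1)$ can be integrated over $\PP(V)$, using
the additive measure on a standard affine chart. Put
\[R(f)=\int_{\PP(V)}f(\iota_u)|Q(u)|^{-n-1/2},\qquad
R'(f)=\int\gamma(1,\sigma)\tr\sigma(f)\,d\mu(\sigma).\]
The quadric $Q=c$ maps two-to-one onto its image in $\PP(V)$, and on it the contraction of $du$
with the Euler vector field is $2c\,du/dQ$. Hence
$R(f)=\frac{|2|}2\sum_cJ_c(f)$, summed over the $4/|2|$ square classes. It suffices to prove
that $R=R'$. For then we apply this to $f\cdot(\chi\circ\sn)$ and get
\[\frac{|2|}2\sum_c\chi(c)J_c(f)=\int\gamma\bigl(1,\sigma\otimes(\chi\circ\sn)\bigr)
\tr\sigma(f)\,d\mu(\sigma),\]
and Fourier inversion on $F^\times/F^{\times2}$ gives the theorem. The complement of the quadric
$Q=0$ in $\PP^{2n}(\mathbb F_q)$ has $q^{2n}$ points, so \eqref{inK} shows that $R(1_K)=1$.

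\emph{Step 1: the doubling integral.}
Give $W=V\oplus V$ the form $Q\oplus(-Q)$. Consider the cone of nonzero vectors
$\omega\in\bigwedge^{2n+1}L$, where $L$ runs over the maximal isotropic subspaces of $W$. Let
$I(s)$ be the space of locally constant functions on this cone with
$\varphi(t\omega)=|t|^{-s-n}\varphi(\omega)$. This is the representation of $\mathrm O(W)$
unitarily induced from $|\det|^s$ on the stabilizer $P$ of the diagonal $L_1$.
The graphs of the elements $g\in\mathrm O(V)$ form an open set of subspaces $L$. We put
$\omega_g=\bigwedge_i(e_i,ge_i)$, where $(e_i)$ is the standard basis of $V$.

Extend a tempered $\sigma$ to $\mathrm O(V)=G\times\{\pm1\}$, trivially on $-1$. For a matrix
coefficient $\beta$, let
$Z(\varphi,\beta)=\int_{\mathrm O(V)}\varphi(\omega_g)\beta(g)\,dg$.
Let $A(s):I(s)\to I(-s)$ be the standard intertwining operator, so that $A(s)\varphi(\omega_1)$
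is the continuation of an integral over the $L$ transverse to $L_1$. By \cite{LR}, there is a
multiple $A^*(s)$ of $A(s)$, by a nonzero meromorphic function independent of $\sigma$, such that
\begin{equation}\label{fe}
Z(A^*(s)\varphi_s,\beta)=\gamma(s+\tfrac12,\sigma)Z(\varphi_s,\beta)
\end{equation}
for holomorphic sections $\varphi_s$, in the sense of meromorphic continuation.

\emph{Step 2: the leading term at $s=\frac12$.}
The Gindikin--Karpelevich factor of $A(s)$ is
$\prod_{i=1}^n\zeta_F(2s-2i+1)/\zeta_F(2s+2i)$, so $A(s)$ has a pole at $s=\frac12$. Let $D$ be
the leading Laurent coefficient there of $\varphi\mapsto A(s)\varphi(\omega_1)$. It is a nonzero
functional on $I(\frac12)$ that transforms under $P$ like evaluation at $\omega_1$ on
$I(-\frac12)$.

The $P$-orbits are $\Omega_j=\{L:\dim L/(L\cap L_1)=j\}$ for $0\le j\le2n+1$. On sections
supported in the open orbit the intertwining integral is entire, so $D$ vanishes on them. Each
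orbit carries at most one distribution with the given equivariance, up to scalars. In the
normalized Jacquet module of $I(s)$, the piece attached to $\Omega_j$ has central character
$|\cdot|^{(2n+1-2j)s-j(2n+1-j)}$. This agrees with that of $|\det|^{-s}$ only if
$(2n+1-j)(2s-j)=0$. So $D$ is, up to a scalar, the unique equivariant functional carried by the
closed orbit $\Omega_1$.

We can write this functional down. Let $i_u$ denote contraction with $B(\cdot,u)$ on
$L_1\cong V$. Since $(u,u)\wedge i_u\omega_1=2Q(u)\omega_1$, we have
\[Q(u)\,\omega_{r_u}=Q(u)\omega_1-(0,u)\wedge i_u\omega_1
=\tfrac12(u,-u)\wedge i_u\omega_1=:\omega(u).\]
The last expression is quadratic in $u$, is nonzero for all $u\ne0$, and identifies $\PP(V)$ with
$\Omega_1$. So for $\varphi\in I(\frac12)$ we may form
$\mathcal R(\varphi)=\int_{\PP(V)}\varphi(\omega(u))$. The unipotent radical of $P$ fixes
$\omega(u)$. An element $a$ of the Levi subgroup $\GL(L_1)$ sends $\omega(u)$ to
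$\det(a)\,\omega({}^ta^{-1}u)$, so
$\mathcal R(\varphi\circ a)=|\det a|^{1/2-n}\mathcal R(\varphi)$. This is the required
equivariance. Hence $D$ is a nonzero multiple of $\mathcal R$.

\emph{Step 3: Plancherel inversion.}
Given $f$, let $\varphi_s\in I(s)$ be supported on the graphs of the elements of $-G$, with
$\varphi_s(\omega_{-g})=f(g)$. Then $\mathcal R(\varphi_{1/2})=R(f)$. Put
$h_s(g)=A^*(s)\varphi_s(\omega_g)$. As $\dim V$ is odd, transverse maximal isotropic subspaces
lie in opposite families, so $h_s$ is supported on $G$.

Let $s<\frac12$ be real and close to $\frac12$. The function $h_s$ is bi-invariant under an open
subgroup. On the Cartan double coset of $\lambda_1\ge\dots\ge\lambda_n\ge0$ we have
$\|\omega_g\|\asymp q^{\sum\lambda_i}$, and hence $h_s\ll q^{-(n-s)\sum\lambda_i}$. There
Harish-Chandra's function satisfies $\Xi\gg q^{-(n-1/2)\sum\lambda_i}$. So $h_s$ is a Schwartz
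function. The same estimate shows that $Z$ converges absolutely on $I(s')$ for
$\operatorname{Re}s'>-\frac12$. Thus \eqref{fe} says that
$\sigma(h_s)=\gamma(s+\frac12,\sigma)\sigma(f)$, and
\begin{equation}\label{hs}
A^*(s)\varphi_s(\omega_1)=\int\gamma(s+\tfrac12,\sigma)\tr\sigma(f)\,d\mu(\sigma).
\end{equation}

Only finitely many components \eqref{comp} contribute. As $s\uparrow\frac12$, the only unbounded
factors of $\gamma(s+\frac12,\sigma)$ come from those $\tau_j$ that are unramified characters of
$\GL_1$. With $z_j=\tau_j(\varpi)$, they are $|1-q^{s-1/2}z_j|^{-2}\ll|1-z_j|^{-2}$. The
Plancherel density is a product of bounded rank one $\mu$-functions \cite{W}, and by
\S\ref{packets} the one attached to $\tau_j$ and $\pi_0$ is $O(|1-z_j^2|^2)$. So $R'(f)$
converges absolutely, and by dominated convergence \eqref{hs} tends to $R'(f)$.

Since $R(1_K)\ne0$, Step 2 now shows that $A^*(s)$ has no pole at $\frac12$, and that
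$A^*(\frac12)\varphi(\omega_1)=C\,\mathcal R(\varphi)$ for a constant $C$. Hence $R'=CR$ and
$C=R'(1_K)$.

\emph{Step 4: the constant.}
First let $p$ be odd, and put $\varphi_s^\circ(\omega)=\|\omega\|^{-s-n}$ for the supremum norm.
For unramified $\sigma$ and spherical $\beta$, the integral $Z(\varphi_s^\circ,\beta)$ is a
constant times $L(s+\frac12,\sigma)/b(s)$, where $b(s)=\prod_{i=1}^n\zeta_F(2s+2i)$ \cite{LR}.
So \eqref{fe} gives $A^*(s)\varphi^\circ_s=b(-s)b(s)^{-1}\varphi^\circ_{-s}$. At $s=\frac12$ the
scalar is $\zeta_F(1)/\zeta_F(2n+1)$. This equals
$q^{-2n}|\PP^{2n}(\mathbb F_q)|=\mathcal R(\varphi^\circ_{1/2})$, so $C=1$.

For any $p$, Macdonald's formula for the spherical Plancherel measure gives, with $t=q^{-1}$,
\[R'(1_K)=\frac1{2^nn!}\prod_{i=1}^n\frac{1-t^{2i}}{1-t}\int_{(S^1)^n}
\prod_i\frac{(1-tz_i)(1-tz_i^{-1})}{(1-z_i)(1-z_i^{-1})}
\prod_\alpha\frac{1-z^\alpha}{1-tz^\alpha}\,dz,\]
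where $\alpha$ runs over the roots of $\mathrm{Sp}_{2n}$. The long roots cancel the factors
$1-z_i^{\pm1}$, so the right side is holomorphic in $|t|<1$. It equals $1$ at $t=1/p$ for all
odd $p$, hence identically. Thus $C=1$ for $p=2$ too.
\end{proof}

\section{Supercuspidal representations of odd conductor exponent}\label{odd}

Let $\pi\in\X$ be supercuspidal with odd conductor exponent $a$ and parameter $\phi$. Let $b$ be
the conductor exponent of $\Sym^2\phi$, and let $d_\pi$ be the formal degree of
$\sigma=\sigma_\pi$.

\begin{lemma}\label{fd}
We have $d_\pi=\frac12q^{b/2}\prod_{i=1}^n(1-q^{-2i})$. If instead a pro-$p$ Iwahori subgroup is
given measure $1$, the formal degree is $\frac12q^{b/2-n(n+1)}$.
\end{lemma}

\begin{proof}
The formal degree conjecture of \cite{HII}, proved for $G$ in \cite{ILM}, gives
$d_\pi=\frac12|\gamma(0,\Sym^2\phi)|\prod_i(1-q^{-2i})$. So we must show that $\Sym^2\phi$ has no
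inertia invariants. Otherwise it contains an unramified character $\nu$, and then
$\phi\otimes\nu\cong\phi$. Comparing $\e$-factors gives $\nu^a=1$. As $a$ is odd, $\nu=\nu_1^2$
for a power $\nu_1$ of $\nu$. Then $\phi\cong\phi\otimes\nu_1^{-1}$ is orthogonal. This is
impossible, since $\phi$ is irreducible and symplectic. For the last assertion, a pro-$p$ Iwahori
subgroup has index $\prod_i(q^{2i}-1)$ in $K$.
\end{proof}

Choose $e\in\sigma$ and $e^\vee\in\sigma^\vee$ with $\langle e,e^\vee\rangle=1$, and put
$f_\pi(g)=d_\pi\langle\sigma(g^{-1})e,e^\vee\rangle$. This function has trace $1$ on $\sigma$ and
$0$ on all other irreducible representations. By Schur's lemma, its orbital integrals do not
depend on $e$ and $e^\vee$.

\subsection{Odd torsion}

The next proof adapts the classical argument for characters of defect zero of a finite group.

\begin{proposition}\label{ell}
If $g\in G$ has finite order divisible by a prime $\ell\nmid2p$, then $\Phi(g,f_\pi)=0$.
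\end{proposition}

\begin{proof}
Identify $\C$ with $\overline\Q_\ell$, and realize $\sigma$ over a finite extension of $\Q_\ell$
with ring of integers $\mathcal O$. Give a pro-$p$ Iwahori subgroup measure $1$. Then every open
pro-$p$ subgroup has measure in $p^\Z$, and by Lemma \ref{fd} the formal degree is an $\ell$-adic
unit. Fix $e^\vee\ne0$, and let
\[\Lambda=\{e'\in\sigma:\langle\sigma(x^{-1})e',e^\vee\rangle\in\mathcal O
\text{ for all }x\in G\}.\]
Matrix coefficients take finitely many values. So $\Lambda$ spans $\sigma$, and after scaling and
translating a vector we find $e\in\Lambda$ with $\langle e,e^\vee\rangle=1$. Also $\Lambda$ is
$G$-stable and contains no line. Consider the $G$-maps
\[\Lambda\to C_c^\infty(G,\mathcal O)\to\Lambda,\qquad
e'\mapsto\langle\sigma(\cdot)^{-1}e',e^\vee\rangle,\qquad h\mapsto\sigma(h)e.\]
By Schur orthogonality their composite is the inverse of the formal degree. So for any open
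pro-$p$ subgroup $U$, the lattice $\Lambda^U$ in $\sigma^U$ is a direct summand of
$\mathcal O[U\backslash G]$. If a compact element $x$ normalizes $U$, it follows that $\Lambda^U$
is projective over the group ring of $\langle x\rangle U/U$. The character of a projective module
vanishes at elements of order divisible by $\ell$.

Let $\Omega$ be the set of compact $x\in G$ with an eigenvalue whose reduction has order
divisible by $\ell$. It is open, closed and invariant under conjugation, and it contains $g$. For
regular $x\in\Omega$ and small $U$ normalized by $x$, the above gives
$\Theta_\sigma(x)=\tr(\sigma(x)|\sigma^U)=0$. At a regular semisimple $x$, the integral
$\Phi(x,f_\pi)$ is a multiple of $\Theta_\sigma(x^{-1})$ if $x$ is elliptic, and is zero
otherwise \cite{HC}. So all regular orbital integrals of $f_\pi1_\Omega$ vanish. Hence every
invariant distribution vanishes on this function \cite[Theorem 0]{Ka}.
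\end{proof}

\subsection{Elements of $2$-power order}

\begin{proposition}\label{two}
Let $p$ be odd.
\begin{enumerate}
\item If $g\ne1$ has $2$-power order and $\Phi(g,f_\pi)\ne0$, then $g=\iota_u$ for some $u$.
\item There is exactly one quadratic extension $E_\pi/F$ whose character $\eta$ satisfies
$\pi\otimes\eta\cong\pi$. It is ramified, and
\[\Gamma_c(\pi)=\begin{cases}2\e_\pi q^{-a/2}&\text{if }E_\pi=F(\sqrt{-c}),\\
0&\text{otherwise.}\end{cases}\]
\end{enumerate}
\end{proposition}

\begin{proof}
As $p$ is odd, $\sigma$ is compactly induced from an irreducible representation $\lambda$ of a
compact open subgroup $J$ \cite{St}. Its formal degree is $\dim\lambda/\meas(J)$. The function
$\meas(J)^{-1}\overline{\tr\lambda}$, extended by zero, is an average of functions $f_\pi$, so it
has the same orbital integrals.

Let $U\subset\ker\lambda$ be an open normal pro-$p$ subgroup of $J$. By Lemma \ref{fd}, the
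integer $|J/U|/\dim\lambda$ is twice a power of $p$. Thus $\lambda$ has $2$-defect one. By a
theorem of Brauer \cite[Theorem 3]{Br}, its $2$-block has a defect group $\{1,t\}$ of order $2$.
It follows that $\tr\lambda(x)=0$ unless the $2$-part of $x\in J/U$ is trivial or conjugate to
$t$ \cite[Corollary 5.9]{Na}. By Sylow's theorem, the elements of $2$-power order in $J$ that
lift $t$ are conjugate. So at most one conjugacy class of elements $g\ne1$ of $2$-power order has
$\Phi(g,f_\pi)\ne0$.

Theorem \ref{inv} gives $J_c(f_\pi)=d_\pi\Gamma_c(\pi)$. Summing over the four square classes, we
have
\begin{equation}\label{twist}
\sum_c\chi(c)\Gamma_c(\pi)=2\gamma(1,\pi\otimes\chi)\qquad(\chi^2=1).
\end{equation}
For $\chi=1$ this is $2\e_\pi q^{-a/2}\ne0$. So the class above exists and is that of some
$\iota_u$, which proves (1). Moreover $\Gamma_c(\pi)$ is nonzero for a single square class $c_0$,
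where it equals $2\e_\pi q^{-a/2}$.

Now \eqref{twist} says that $\gamma(1,\pi\otimes\chi)=\chi(c_0)\gamma(1,\pi)$. The unramified
quadratic twist multiplies $\e_\pi$ by $(-1)^a=-1$, so $c_0$ has odd valuation. The only
nontrivial quadratic $\chi$ with $\chi(c_0)=1$ is the character $\eta$ of $F(\sqrt{-c_0})$, so no
other one fixes $\pi$. On the other hand, $\eta\circ\sn$ is trivial on $U$, on $t$, and on the
elements of odd order of $J/U$. So it is trivial on the support of $\tr\lambda$. Hence twisting
by it fixes $\lambda$ and $\sigma$, and $\pi\otimes\eta\cong\pi$.
\end{proof}

\section{Dimension formulas}\label{global}

\subsection{General setup}

We need test functions at the remaining places. The first is still $p$-adic. Conductors are
isolated by a Paley--Wiener theorem also in \cite{DG}.

\begin{lemma}\label{PW}
Let $X\subset\X$ be a finite union of components. There is $f_X\in C_c^\infty(G)$ with trace $1$
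on $\sigma_\pi$ for $\pi\in X$, and trace $0$ on all other irreducible tempered representations.
For any such function,
\[f_X(1)=\mu(X),\qquad J_c(f_X)=\int_X\Gamma_c\,d\mu,\]
and $\Phi(g,f_X)=0$ if $g$ is semisimple and not compact.
\end{lemma}

\begin{proof}
Let $\tau$ be an irreducible tempered representation of a Levi subgroup. Let $m(\tau)$ be the
number of constituents of $\Ind\tau$ of the form $\sigma_\pi$ with $\pi\in X$. By the heredity of
Whittaker models, $m(\tau)$ is $1$ if $\tau$ is generic and $\Ind\tau$ has its parameter in $X$,
and is $0$ otherwise. So it is unchanged by unitary unramified twists.

The standard modules $\Ind(\tau\otimes\nu)$ form a basis of the Grothendieck group. Define a
linear form by giving them the values $m(\tau)$. By induction in stages, this form takes the
value $m(\tau)$ on $\Ind(\tau\otimes\nu)$ for every unramified $\nu$. Expanding in standard
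modules of Levi subgroups, we see that it is constant on every induced family. It is supported on
finitely many Bernstein components, so the trace Paley--Wiener theorem \cite{BDK} provides $f_X$.
The two formulas follow from Plancherel inversion and Theorem \ref{inv}.

A semisimple $g$ is elliptic in a Levi subgroup $G_1\supset G_g^\circ$, and $\Phi(g,f_X)$ is a
multiple of the orbital integral of the constant term $h$ of $f_X$ on $G_1$. Let $G_1^1$ be the
common kernel of the unramified characters $\nu$ of $G_1$. Since $\tr(\tau\otimes\nu)(h)$ is
independent of $\nu$, the functions $h$ and $h1_{G_1^1}$ have the same tempered traces. So they
have the same orbital integrals \cite[Theorem 0]{Ka}. If $g$ is not compact, then $g\notin G_1^1$,
and the integral vanishes.
\end{proof}

Over $\R$ we define $G$ and $J_c$ by the same formulas, with Lebesgue measure. Let $\xi_\w$ be
the algebraic representation of $G$ with infinitesimal character $(w_i/2)$. Its dimension is
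$P(\w)\prod_iw_i/(2i-1)$. Let $f_\w$ be the average of pseudo-coefficients of the discrete series
with this infinitesimal character. We write $\overline H$ for the compact inner form of a group
$H$, with the transferred measure.

\begin{lemma}\label{arch}
The orbital integrals of $f_\w$ vanish off the elliptic semisimple elements, and
$f_\w(1)=\dim\xi_\w/\meas(\overline G)$. We have $J_c(f_\w)=0$ for $c<0$, while for $c>0$,
\[J_c(f_\w)=\gamma_\w f_\w(1),\qquad\text{where }\gamma_\w=\e_\w\prod_{i=1}^n\frac{4\pi}{w_i}.\]
\end{lemma}

The number $\gamma_\w$ is the value at $s=1$ of the archimedean $\gamma$-factor.

\begin{proof}
By \cite[Theorem 5.1]{A89}, the first assertion holds, and for elliptic $g$ with $H=G_g^\circ$,
\[\Phi(g,f_\w)=(-1)^{q(G)-q(H)}\,\frac{d(H)}{d(G)}\,\frac{\tr\xi_\w(g)}{\meas(\overline H)}.\]
Here $2q(H)$ is the dimension of the symmetric space of $H$, and $d(H)$ is the size of a discrete
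series packet. The form $Q$ has $2b$ negative squares, where $b=\lceil n/2\rceil$. Let
$g=\iota_u$ with $Q(u)=c$. If $c<0$, then $H=\SO(u^\perp)$ has no compact maximal torus, so $g$
is not elliptic.

If $c>0$, then $H=\SO(2n-2b,2b)$. So $d(H)=d(G)=\binom nb$ and
$q(G)-q(H)=b\equiv n(n+1)/2\bmod2$. The character of $\xi_\w$ is $\det(\sin\frac12w_i\theta_j)$
divided by the same determinant for the weight $(2n-1,\dots,1)$. Letting all $\theta_j$ tend to
$\pi$ gives $\tr\xi_\w(\iota_u)=(-1)^{n(n+1)/2}\e_\w P(\w)$. Therefore
\[\frac{\Phi(\iota_u,f_\w)}{f_\w(1)}=\e_\w\,\frac{(2n-1)!!}{\prod_iw_i}\,
\meas(\overline H\backslash\overline G).\]
The quotient $\overline H\backslash\overline G$ is a sphere of radius $\sqrt c$. In coordinates
where $Q$ is diagonal with entries $\pm1$, the measure $du$ is $2^n$ times Lebesgue measure. So
the volume of the sphere for $du/dQ$ is
\[2^n\pi^{n+1/2}c^{n-1/2}/\Gamma(n+\tfrac12)=(4\pi)^nc^{n-1/2}/(2n-1)!!.\qedhere\]
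\end{proof}

\subsection{The count over a totally real field}

Now let $F$ be a totally real field of discriminant $D_F$. Fix a weight $\w_v$ at each real
place. At each finite place fix a finite union $X_v$ of components of $\X$, equal to the set of
unramified representations for almost all $v$. For example, $X_v$ may be a single
square-integrable representation, or the set of all members of $\X$ of a given conductor. Let
$\cA$ be the set of self-dual cuspidal automorphic representations $\Pi$ of $\GL_{2n}(\A_F)$ of
weights $\w_v$ with $\Pi_v\in X_v$ for all finite $v$. Let $\mathcal T$ be the set of places
where $X_v=\{\pi_v\}$ for a supercuspidal $\pi_v$ of odd conductor exponent.

\begin{theorem}\label{general}
Suppose that $\mathcal T$ contains two places of different residue characteristics, or a place
above a prime $p$ with $[F(\zeta_p):F]>2n$. Put
\[m_F=2^{1-n[F:\Q]}\prod_{i=1}^n|\zeta_F(1-2i)|\prod_{v|\infty}\dim\xi_{\w_v}.\]
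Then
\[|\cA|=m_F\Biggl(\prod_{v\nmid\infty}\mu(X_v)
+\frac1{2D_F^{\,n}}\prod_{v|\infty}\gamma_{\w_v}
\sum_c\prod_{v\nmid\infty}\int_{X_v}\Gamma_c\,d\mu\Biggr),\]
where $c$ runs over the totally positive classes in $F^\times/F^{\times2}$. Only finitely many
$c$ contribute. For $n=1$, the Euler products are ordered by norm.
\end{theorem}

\begin{proof}
Let $G=\SO(V)$ over $F$. Take $f=\prod_vf_v$, where $f_v$ is $f_{\w_v}$ at real places,
$f_{\pi_v}$ on $\mathcal T$, $1_{K_v}$ where $X_v$ is the unramified set, and $f_{X_v}$ elsewhere.
At every finite place, $f_v$ has the traces required in Lemma \ref{PW}. Keep $\meas(K_v)=1$, and
choose the archimedean measure so that the product is the Tamagawa measure. The standard volume
computation \cite{G97} gives
$\meas(\overline G_\infty)^{-1}=2^{-n[F:\Q]}\prod_i|\zeta_F(1-2i)|$. Thus $2f_\infty(1)=m_F$.

The function $f$ is a supercusp form at one place, and by Lemma \ref{arch} its orbital integrals
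at another place are supported on elliptic semisimple elements. So the simple trace formula
\cite[\S7]{A88} applies:
\begin{equation}\label{stf}
\tr R_{\mathrm{cusp}}(f)=\sum_g\frac{\tau(G_g^\circ)}{[G_g(F):G_g^\circ(F)]}\,\Phi(g,f).
\end{equation}
Here $g$ runs over the elliptic semisimple classes of $G(F)$, $\tau$ is the Tamagawa number, and
the orbital integrals are taken with Tamagawa measures.

\emph{The spectral side.} We use the multiplicity formula \cite[Theorem 1.5.2]{A13}. A
representation that contributes has component $\sigma_{\pi_v}$ at $v\in\mathcal T$. The members
of a local Arthur packet have the extended cuspidal support of its parameter \cite[\S4.1]{Mo}.
Since $\pi_v$ is supercuspidal, the global parameter must be a single cuspidal representation
$\Pi$ of $\GL_{2n}(\A_F)$ of symplectic type. For such a parameter, each member of the global
packet occurs exactly once.

The infinitesimal character makes $\Pi$ regular algebraic. So $\Pi$ is tempered at the real
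places \cite[Lemme 4.9]{Cl}, and therefore has weights $\w_v$. It is tempered at the finite
places by \cite[Theorem 1.2]{Ca}, applied after a quadratic base change to a CM field. Its
contribution is
\[\prod_v\sum_{\sigma\in\Sigma_{\Pi_v}}\tr\sigma(f_v),\]
which is $1$ if $\Pi\in\cA$ and $0$ otherwise. Conversely, every $\Pi\in\cA$ is of symplectic
type, because its archimedean parameters are not orthogonal \cite[Theorem 1.4.2]{A13}. So the
left side of \eqref{stf} is $|\cA|$.

\emph{The geometric side.} Suppose $\Phi(g,f)\ne0$. By Lemmas \ref{PW} and \ref{arch}, the
eigenvalues of $g$ have absolute value $1$ at every place, so $g$ has finite order. Let $\ell$ be
an odd prime dividing this order. By Proposition \ref{ell}, every place of $\mathcal T$ lies
above $\ell$. Also $[F(\zeta_\ell):F]\le2n$, since a power of $g$ has eigenvalues $1$ and
$\zeta_\ell$. This contradicts the hypothesis, so the order is a power of $2$. Now $\mathcal T$
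contains a place of odd residue characteristic. By Proposition \ref{two}, $g=1$ or $g=\iota_u$
with $u\in V$.

The identity contributes $\tau(G)f(1)=2f(1)=m_F\prod_v\mu(X_v)$. The classes of the $\iota_u$
correspond to the classes $c=Q(u)\in F^\times/F^{\times2}$. The centralizer of $\iota_u$ is
isomorphic to $\mathrm O(u^\perp)$, and $\tau(\SO(u^\perp))=2$, so the coefficient in \eqref{stf}
is $1$. By Witt's theorem, $\SO(u^\perp)(\A_F)\backslash G(\A_F)$ is the adelic quadric $Q=c$.
It has dimension $2n$, and $du/dQ$ is an invariant gauge form on it. By the product formula,
\[\Phi(\iota_u,f)=D_F^{-n}\prod_vJ_c(f_v).\]
For $n=1$, the convergence factors of the torus $\SO(u^\perp)$ amount to ordering the product by
norm. Lemmas \ref{PW} and \ref{arch} evaluate the factors. By \eqref{inK}, the product vanishes
unless $c$ has even valuation wherever $f_v=1_{K_v}$. This leaves finitely many classes.
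\end{proof}

\subsection{Proof of Theorem \ref{main}}

Apply Theorem \ref{general} with $F=\Q$, with $\{\pi_p\}$ at $p\mid T$, and with the set $X_a$,
$a=v_\ell(M)$, at $\ell\nmid T$. Each $X_a$ is a finite union of components, since the conductor
is constant on components and only finitely many have a given conductor. The hypothesis holds
because $T$ is composite or a prime $>2n+1$. By Lemma \ref{fd}, the first term is $\psi_n(M)\I$.

Represent $c$ by a positive squarefree integer. Let $\eta$ be the unramified quadratic character
of $\Q_\ell^\times$. Twisting by $\eta$ preserves $X_a$ and $\mu$, and
$\Gamma_c(\pi\otimes\eta)=\eta(c)\Gamma_c(\pi)$. So the factor at $\ell\nmid T$ vanishes if
$\ell\mid c$. By Proposition \ref{two}, the factor at $p\mid T$ vanishes unless
$E_p=\Q_p(\sqrt{-c})$, which forces $p\mid c$. Hence only $c=T$ contributes.

We next compute some local integrals at $\ell\nmid T$. For $m\ge0$ let
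\[\Lambda_m=\ell^m\Z_\ell^n\oplus\Z_\ell^n\oplus\ell^m\Z_\ell,\qquad
\Lambda_m'=\ell^m\Z_\ell^n\oplus\Z_\ell^n\oplus\tfrac12\Z_\ell,\]
which are dual lattices for $\ell^{-m}B$. The paramodular group of level $\ell^m$ is
\[K(m)=\{g\in G:(g-1)\Lambda_m'\subset\Lambda_m\},\]
and $K(0)=K$. Let $u=(x,y,z)$ with $Q(u)=T$. We claim that
\[\iota_u\in K(m)\iff x\in\ell^m\Z_\ell^n,\quad y\in\Z_\ell^n,\quad z\in\Z_\ell.\]
For $m=0$ this is \eqref{inK}. In general $(\iota_u-1)u'=T^{-1}B(u',u)u-2u'$. For
$u'=(0,0,\frac12)$ this vector is $d^{-1}(zx,zy,z^2-d)$. If it lies in $\Lambda_m$ and $m\ge1$,
then $z$ is a unit and the conditions on $x$ and $y$ follow. Conversely, the conditions give
$z^2\equiv d\bmod\ell^m$, and $B(u',u)\in\ell^m\Z_\ell$ for the other basis vectors $u'$ of
$\Lambda_m'$. This proves the claim.

The $x$ that are exactly divisible by $\ell^j$ have measure $(1-\ell^{-n})\ell^{-jn}$. For each
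of them, $x\cdot y$ is uniformly distributed on $\ell^j\Z_\ell$. Summing over $j\ge m$ and
integrating over $z$ gives
\begin{equation}\label{JK}
J_T(1_{K(m)})=(1-\ell^{-n})\,\ell^{-mn}S_m.
\end{equation}
In particular $\beta_\ell:=\int_{X_0}\Gamma_T\,d\mu=J_T(1_K)=(1-\ell^{-n})S_0$ is positive.
Counting square roots of $d$, we find
$\beta_\ell=(1-\ell^{-2n})/(1-\chi_d(\ell)\ell^{-n})$, with an extra factor
$1-\chi_d(2)2^{-n}+2^{1-2n}$ if $\ell=2$ and $d\equiv1\bmod4$. The functional equations of
$\zeta(s)$ and $L(s,\chi_d)$ then give
\[\prod_{\ell\nmid T}\beta_\ell=\frac{(2n-1)!!}{(4\pi)^n}\,\frac{|H(n,4T)|}{|\zeta(1-2n)|}
\prod_{p|T}\frac{p^{1/2-n}}{1-p^{-2n}}.\]
Comparing with the definitions of $\I$ and $\E$, we obtain
\begin{equation}\label{ratio}
\frac\E\I=\frac12\prod_{i=1}^n\frac{4\pi}{w_i}\prod_{p|T}2p^{-a_p/2}\prod_{\ell\nmid T}\beta_\ell.
\end{equation}
By Proposition \ref{two} and \eqref{psikappa}, the term $c=T$ is therefore
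$\Delta(\pi_T)\e_\w\e_{\pi_T}\kappa_{n,T}(M)\E$. This proves \eqref{maineq}.

It remains to prove \eqref{series}. A nongeneric tempered representation has no $K(m)$-fixed
vector \cite[Lemma 2.2]{Ch}. For $\pi\in X_a$ and $n\le2$,
\begin{equation}\label{old}
\sum_{m\ge0}\dim\sigma_\pi^{K(m)}x^m=\frac{x^a}{(1-x)^2(1-x^2)^{n-1}},\qquad
\meas K(m)^{-1}=\ell^{mn}(1+\ell^{-n})\quad(m\ge1),
\end{equation}
by \cite{Cas} and \cite[\S3.3, \S7.5]{RS}.

For every $n$, these statements hold in the range $m\le1$. Indeed, $K(1)$ is a parahoric subgroup
with reductive quotient the split $\SO_{2n}$. This gives its measure, and shows that an
unramified principal series has a two-dimensional space of $K(1)$-fixed vectors. If $a\ge2$,
there are no such vectors \cite[Theorem 1.1]{Ch}. If $a=1$, then $\sigma_\pi$ is the generic
constituent of the induction of unramified characters and an unramified twist of the Steinberg
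representation of $\SO_3$, and the dimension is $1$ by \cite[Lemma 2.3]{Ch}.

So if $n\le2$ or $a\le1$, the coefficient of $x^a$ in
\[(1-x)^2(1-x^2)^{n-1}\sum_{m\ge0}\frac{1_{K(m)}}{\meas K(m)}\,x^m\]
is a function $f_{X_a}$ as in Lemma \ref{PW}. Evaluating it at $1$ gives the first series in
\eqref{series}. Applying $J_T/\beta_\ell$ and using \eqref{JK} gives the second. For odd $\ell$
and $m\ge1$ we have $(1+\ell^{-n})S_m/S_0=1+\chi_d(\ell)$, which gives the last assertion. \qed

\begin{proof}[Proof of Corollary \ref{exist}]
We have $T\ge7$, $a_p\ge2n+1$ and $\prod_iw_i\ge(2n-1)!!$. Also
$\prod_{p|T}2p^{-1/2}\le2/\sqrt3$. Since $\beta_\ell\le1+\ell^{-n}$, we have
$\prod_\ell\beta_\ell\le\zeta(2)/\zeta(4)=15/\pi^2$. The sequence $(4\pi/7)^n/(2n-1)!!$ decreases
for $n\ge2$, so \eqref{ratio} gives
\[\frac\E\I\le\frac12\cdot\frac{16\pi^2}{147}\cdot\frac2{\sqrt3}\cdot\frac{15}{\pi^2}<1.\qedhere\]
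\end{proof}

\section*{Appendix: The table in \cite{KM}}

For $n=1$, the constant $b_{T,e}$ of \cite[Theorem 1.1]{KM} is
$\kappa_{1,T}(2^e)H(1,4T)/(2h(-T))$, where $h(-T)$ is the class number of $\Q(\sqrt{-T})$.
By \eqref{series} it has the following values.
\begin{center}
\begin{tabular}{l|rrrrrr}
$e$&$0$&$1$&$2$&$3$&$4$&$\ge5$\\ \hline
$T\equiv1\bmod4$&$1/2$&$-1/2$&$-1/2$&$1/2$&$0$&$0$\\
$T\equiv3\bmod8$&$2$&$-1$&$-1$&$-3$&$3$&$0$\\
$T\equiv7\bmod8$&$1$&$0$&$0$&$0$&$-1$&$0$
\end{tabular}
\end{center}
These agree with the November 2025 version of \cite{KM}, except that for $e=4$ it has $3/2$ and
$-1/2$ in place of $3$ and $-1$. Those two entries cannot be right. For $M=16$ and $T=7$ or $11$,
the main term is an integer and $h(-T)=1$, so they would give nonintegral dimensions.

\end{document}
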